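\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newenvironment{Proof}{\noindent\emph{Proof\ }}{\hfill$\square$\\}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\ind{ind}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\title{\textbf{Special Lagrangians, barriers and graphical flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
We give short proofs of both main theorems of Thomas and Yau's paper on
special Lagrangians and mean curvature flow. Uniqueness in a hamiltonian
deformation class follows from one explicit perturbation, with no
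differential equation to solve and nothing to estimate. Convergence of the
flow in the Shapere--Vafa examples follows from a change of variables that
makes it a uniformly parabolic scalar equation on a sphere. No blow-up
analysis is needed, and the bound on the variation of the phase relaxes
from $2\pi/3$ to $\pi$.
\end{abstract}

\section{Introduction}

Let $X$ be a K\"ahler $n$-fold with a nowhere vanishing holomorphic $n$-form
$\Omega$. Thomas and Yau \cite{TY} conjectured that mean curvature flow
carries a suitably stable Lagrangian in $X$ to a special Lagrangian (SLag),
and proved two theorems in this direction. Their Theorem 4.3 says that a
hamiltonian deformation class with well defined Floer cohomology contains at
most one SLag. Their Theorem 7.6 establishes convergence of the flow for
$O(n)$-invariant spheres in families of affine quadrics. We reprove these as
Theorems \ref{unique} and \ref{flow}. The two proofs are independent.

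Lagrangians will be smooth, compact and oriented. On a Lagrangian $L$ write
\begin{equation} \label{phase}
\Omega|_L=e^{i\theta}\mu,
\end{equation}
where $\mu$ is a positive volume form; we do not need the metric to be
Ricci-flat. A \emph{grading} is a real valued choice of the phase $\theta$,
and it is carried along Lagrangian isotopies by continuity. $L$ is
\emph{special} if $\theta$ is constant. If $\theta$ varies by less than
$\pi$, then $\phi(L)$ denotes the argument of $\int_L\Omega$ that lies in the
range of $\theta$. The symbol $\approx$ means hamiltonian isotopic. Our
Laplacian is $\Delta=\dv\nabla$, which is minus that of \cite{TY}.

The known proofs of uniqueness, like ours, perturb two distinct SLags until
they have no intersection point of Floer index zero. In \cite{TY} this is
done by cancelling critical points, a step that Imagi \cite{Im} was unable to
justify. Real analyticity and a \L ojasiewicz inequality replace it in
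\cite{IJO,Im}. The simplest earlier proof we know, and the closest to ours,
is Yang Li's (\cite{Li}, Lemma 2.1 and the remarks after it). The idea of
pushing the phase in one direction outside a small ball is his. He solves a
Poisson equation with estimates, balances the nonlinear error against the
radius of the ball, and lets the radius tend to zero. Our contribution is to
remove all of this analysis. Only a strict inequality is needed, and only on
the intersection of the two SLags, so an exponential barrier of the kind used
in Hopf's maximum principle suffices. A symmetry argument also makes it
unnecessary to show first that the two phases agree.

The saving is larger for the flow. The proof in \cite{TY} rules out kinks in
the base curve, applies Angenent's blow-up analysis in its interior, performs
a second blow-up at its endpoints, and ends with an eigenvalue estimate. For
$n=2$ and Gibbons--Hawking metrics, Lotay and Oliveira \cite{LO} treat phase
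variation less than $\pi$, drawing on results about singularities of the
flow. In that setting the curve is written as a graph in \cite{LO,LT}. We too
use a graph, in the flat coordinate whose straight lines are the SLags of
Shapere and Vafa \cite{SV}. Stability then says that a certain parallelogram
contains no singular fibre, and dividing the graph function by a fixed weight
removes the degeneracy at the endpoints. Division of this kind, which raises
the dimension by two, is a familiar device for equivariant harmonic maps.
Passing to a divergence form equation for the slope is classical in one space
variable \cite{LSU}.

We quote two bodies of theory. One is the nonvanishing and invariance of
Floer cohomology, used exactly as in \cite{TY}. The other is textbook
parabolic theory. The statements we need are given where they are used.

\section{Phases and Floer gradings}

We begin with the standard first variation of the phase. Set
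$\Delta_\mu h=\dv_\mu\nabla h$, so that
$d(\iota_{\nabla h}\,\mu)=(\Delta_\mu h)\mu$.

\begin{Lemma} \label{var}
Let $L$ be an embedded SLag and $h\in C^\infty(L)$. Extend $h$ to a compactly
supported function on $X$ whose normal derivatives vanish along $L$, and let
$\psi_t$ be the flow of the hamiltonian vector field $J\nabla h$. Then the
phase of $\psi_t(L)$ satisfies $\dot\theta=\Delta_\mu h$ at $t=0$.
\end{Lemma}

\begin{Proof}
Differentiate (\ref{phase}). Since $\Omega$ is closed and complex linear, and
$\theta$ is constant at $t=0$,
$$
e^{i\theta}(i\dot\theta\mu+\dot\mu)=d(\iota_{J\nabla h}\Omega)|_L
=i\,d(\iota_{\nabla h}\,e^{i\theta}\mu)=ie^{i\theta}(\Delta_\mu h)\mu.
$$
Divide by $e^{i\theta}$ and take imaginary parts.
\end{Proof}

Suppose that graded Lagrangians $L_0,L_1$ meet transversally at $q$. In
suitable unitary coordinates $T_qL_0=\R^n$ and
$T_qL_1=\bigoplus_je^{i\alpha_j}\R$, with every $\alpha_j\in(0,\pi)$. The
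\emph{Floer index} of $q$ is by definition \cite{Se}
\begin{equation} \label{index}
\ind_q(L_0,L_1)=\frac1\pi\Big(\sum_j\alpha_j+\theta_{L_0}(q)-\theta_{L_1}(q)\Big).
\end{equation}
In particular it is positive whenever $\theta_{L_1}(q)\le\theta_{L_0}(q)$.

Now let $X$ be compact or convex at infinity, so that Floer theory applies.
Call a connected embedded graded Lagrangian $L$ \emph{unobstructed} if
$w_2(L)$ is restricted from $H^2(X;\Z/2)$ and the obstructions of \cite{FO3}
to defining its Floer cohomology vanish. Then $HF^0(L,L)\ne0$ by
(\cite{FO3}, Theorem E). Floer cohomology is invariant under hamiltonian
isotopy \cite{FO3}, and for a transverse pair it is computed by a complex
generated by the intersection points, graded by (\ref{index}). This gives the
only fact we need:
\begin{equation} \label{floer}
\parbox{0.8\textwidth}{\emph{Any two transverse hamiltonian deformations
$L_0,L_1$ of an unobstructed $L$, with the gradings inherited from $L$, have
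an intersection point $q$ with $\ind_q(L_0,L_1)=0$.}}
\end{equation}

\section{Uniqueness}

By (\ref{index}), to remove the points of index zero it is enough to lower
the phase of one SLag near its intersection with the other. We can do so
provided that some open set is left over in which the phase may rise.

\begin{Theorem} \label{unique}
The hamiltonian deformation class of an unobstructed Lagrangian contains at
most one smooth SLag. This applies to every Lagrangian homology sphere of
dimension at least $3$.
\end{Theorem}

\begin{Proof}
Suppose that $L_0\ne L_1$ are SLags in the class. Their inherited gradings
are constants $\theta_0,\theta_1$, and we label them so that
$\theta_1\le\theta_0$. Both are closed connected $n$-manifolds, so the open
subset $L_1\setminus L_0$ of $L_1$ is nonempty.

Take a Morse function on $L_1$. As $L_1$ is connected, a diffeomorphism moves
its finitely many critical points into $L_1\setminus L_0$. This gives a
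function $f$ with $df\ne0$ on the compact set $L_0\cap L_1$. For a large
constant $C$, the function $h=-e^{Cf}$ therefore has
$$
\Delta_\mu h=-Ce^{Cf}\big(C|df|^2+\Delta_\mu f\big)<0
$$
on a compact neighbourhood $N\subset L_1$ of $L_0\cap L_1$.

Flow $L_1$ by $h$ for a short time. By Lemma \ref{var} the phase on $N$ drops
strictly below $\theta_1$, while the compact set $\overline{L_1\setminus N}$
stays disjoint from $L_0$. Both conditions are open, so they survive a
further small hamiltonian perturbation making the result transverse to $L_0$.
At each intersection point the phase is now less than $\theta_0$, so the
index (\ref{index}) is positive. This contradicts (\ref{floer}).

Finally, a homology sphere of dimension at least $3$ is gradable and spin,
and its obstructions vanish because they lie in $H^2(L;\mathbb Q)=0$.
\end{Proof}

The hamiltonian isotopy was used only to know that $HF^0(L_0,L_1)$ and
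$HF^0(L_1,L_0)$ are nonzero. So the same proof covers connected embedded SLags
defining isomorphic objects of the Fukaya category, which is the form of the
theorem stated in \cite{Li}.

\section{Affine quadrics and their flat coordinate} \label{eg}

We turn to the examples of \cite{SV,TY}. Let $n\ge2$, let $p$ be a polynomial
with simple zeros, and put
$$
X=\Big\{(\xi,z)\in\C^n\times\C\,:\,\sum_j\xi_j^2=p(z)\Big\},
\qquad \Omega=c\,\frac{d\xi_1\wedge\ldots\wedge d\xi_n}{p'(z)},
$$
with the metric induced from $\C^{n+1}$. The constant $c\ne0$ only shifts all
phases by the same amount, and we will choose it later. By an \emph{arc} we
mean a curve $\gamma\subset\C$ that joins two zeros of $p$, meets no zero in
between, and for which the Lagrangian sphere
$$
L_\gamma=\big\{(\sqrt{p(z)}\,e,\,z)\,:\,z\in\gamma,\ e\in S^{n-1}\subset\R^n\big\}
$$
is smooth. The flow studied in \cite{TY} moves $L_\gamma$ with normal
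velocity $J\nabla\theta$. In a Ricci-flat metric this would be mean curvature
flow.

Substituting $\xi=\sqrt p\,e$ gives
$\Omega|_{L_\gamma}=\frac c2\,p^{n/2-1}dz\wedge\vol_{S^{n-1}}$. So we
introduce the multivalued \emph{flat coordinate} $w$ by
$$
dw=c\,p^{n/2-1}dz.
$$
Then $\theta$ is the angle of the tangent to the plane curve $w(\gamma)$. The
gradient of $\theta$ is tangent to the complex curves
$z\mapsto(\sqrt p\,e,z)$, on which the metric is
\begin{equation} \label{a}
\Big(1+\frac{|p'|^2}{4|p|}\Big)|dz|^2=\frac{|dw|^2}a,
\qquad a=\frac{|c|^2|p|^{n-1}}{|p|+|p'|^2/4}.
\end{equation}
Thus $w(\gamma)$ moves with normal velocity $a$ times its curvature. If it is
the graph of $u(x)$, where $w=x+iy$, the flow is
\begin{equation} \label{graph}
u_t=\frac{a\,u_{xx}}{1+u_x^2}.
\end{equation}

Near a zero $z_*$ of $p$, at which $w=w_*$ say, $w-w_*$ is $(z-z_*)^{n/2}$
times a nonvanishing holomorphic function. Hence
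\begin{equation} \label{local}
z=G\big((w-w_*)^{2/n}\big),\qquad G\text{ holomorphic},\quad G(0)=z_*,\quad G'(0)\ne0.
\end{equation}
So $|dw|^2$ has cone angle $n\pi$ at $z_*$, and $\zeta=(w-w_*)^{1/n}$ is an
odd holomorphic coordinate on the double cover where $\sqrt p$ is defined.

We use the description of connect sums by arcs in terms of which
\cite{TY} pose their theorem (see Sections 3.1 and 6 there, and \cite{Se}).
Suppose that $\gamma_1$ ends at a zero $z_*$ where $\gamma_2$ begins, and
that near $z_*$ they together form a straight line in the $w$-plane, with a
common phase. In the $\zeta$-plane they are then rays at angle $\pi/n$.
Cutting off this corner gives an arc representing the graded connect sum
$L_{\gamma_1}\#L_{\gamma_2}$ or $L_{\gamma_2}\#L_{\gamma_1}$, according to
the side on which the corner lies. Isotopies of arcs lift to hamiltonian
isotopies, since $H^1(S^n;\R)=0$.

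We will not have to keep track of self-intersections, because an arc whose
phase varies by less than $\pi$ is embedded. Otherwise it would contain a
simple loop, and we could apply Gauss--Bonnet for $|dw|^2$ to the disc which
that loop bounds. The geodesic curvature contributes less than $\pi$, the
corner at the base of the loop at most $\pi$, and each interior zero
$(2-n)\pi\le0$. These cannot add up to $2\pi$. The same reasoning applies to
a union $\gamma_1\cup\gamma_2$ as above, since its angles at $z_*$ are $\pi$
and $(n-1)\pi$, neither of which contributes positively.

\section{Convergence of the flow}

\begin{Theorem} \label{flow}
Let $\gamma$ be an arc whose phase has range $[I,S]$, with $S-I<\pi$. Suppose
that there is no graded connect sum of spheres fibred over arcs with
\begin{equation} \label{stable}
L_\gamma\approx L_{\gamma_1}\#L_{\gamma_2}\quad\text{and}\quad
\phi(L_{\gamma_1}),\,\phi(L_{\gamma_2})\in(I,S).
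\end{equation}
Then the flow starting at $L_\gamma$ exists for all time, and converges
exponentially in $C^\infty$ to a SLag sphere fibred over an arc.
\end{Theorem}

Theorem 7.6 of \cite{TY} assumes that $S-I<2\pi/3$ and that
$[\phi(L_{\gamma_1}),\phi(L_{\gamma_2})]\not\subseteq(I,S)$ for every such
connect sum. This excludes (\ref{stable}), so their theorem is contained in
ours.

The proof has three parts. We first show that the region available to the
curve contains no zero of $p$. We then change variables so that its endpoints
become ordinary points of a sphere. After that the maximum principle and
linear estimates finish the job.

\subsection*{The parallelogram}

We may assume $I<S$, since otherwise $L_\gamma$ is stationary. Let $\gamma$
run from $z_0$ to $z_1$, and set $w(z_0)=0$. Choose $c$ so that
$$
I=-S\quad\text{and}\quad\re w(z_1)=\ell:=\int_0^\pi\sin^{n-1}\!s\,ds,
$$
and put $m=\tan S$. Then $w(\gamma)$ is the graph of a function
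$u_0\in C^1[0,\ell]$ with $|u_0'|\le m$ and $u_0(0)=0$. Define $k$ by
$u_0(\ell)=k\ell$. Any graph with these endpoints and slopes in $(-m,m)$
lies, apart from its ends, in the open parallelogram
$$
\Pi=\big\{x+iy\,:\,|y|<mx,\ \ |k\ell-y|<m(\ell-x)\big\}.
$$

Along the graph of $u_0$ we have an inverse $z=F(w)$ of the flat coordinate.
Continue it up and down each vertical line $0<x<\ell$, by solving
$\partial_yF=ic^{-1}p(F)^{1-n/2}$, for as long as $F$ avoids the zeros of
$p$. This defines a holomorphic function $F$ on an open set $D$ that meets
each of these lines in an interval.

Since $n\ge2$, the right hand side of this ODE is bounded outside any
neighbourhood of the zeros of $p$. So at a finite end $q$ of one of the
intervals, $F$ tends to a zero. By (\ref{local}), $D$ then contains a small
disc about $q$, slit along the vertical radius that points away from the
graph of $u_0$. Likewise, for each $M$, $D$ contains a sector
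$\{0<x<\epsilon,\ |y|\le Mx\}$ and a corresponding sector at $w(z_1)$.

\begin{Lemma} \label{para}
$\Pi\subset D$.
\end{Lemma}

\begin{Proof}
Call $g\in C^1[0,\ell]\cap C^\infty(0,\ell)$ \emph{admissible} if it has the
same boundary values as $u_0$ and $|g'|<m$ on $[0,\ell]$. Every point of
$\Pi$ lies on an admissible graph. So suppose that the graph over $(0,\ell)$
of some admissible $g$ is not contained in $D$.

The functions $u_0+\lambda(g-u_0)$ are admissible for $0<\lambda\le1$. Near
the two ends their graphs lie in $D$, uniformly in $\lambda$. There is
therefore a least $\lambda>0$ for which the graph contains a point
$q\notin D$ with $x_*=\re q\in(0,\ell)$. At $q$, $F$ tends to a zero $z_*$ of
$p$. For small $\epsilon>0$ the function
$$
\tilde g=u_0+\big(\lambda-\epsilon(x-x_*)^2\big)(g-u_0)
$$
is admissible, and its graph passes through $q$ but otherwise lies in $D$.
Using cutoffs, replace $\tilde g$ by its tangent lines very near $0$, $x_*$
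and $\ell$. This change is $C^1$-small, and $D$ contains the sectors and the
slit disc, so the properties just listed persist.

Now $F$ maps the two parts of the graph of $\tilde g$ to arcs
$\gamma_1,\gamma_2$ meeting at $z_*$, graded by $\arctan\tilde g'$. Their
phases lie in $(I,S)$, and hence so do $\phi(L_{\gamma_1})$ and
$\phi(L_{\gamma_2})$. For $0\le\nu<1$ the graphs of $u_0+\nu(\tilde g-u_0)$
lie in $D$. They give a graded isotopy from $\gamma$ to the arc obtained from
$\gamma_1\cup\gamma_2$ by cutting off the corner at $z_*$. So
(\ref{stable}) holds, for one order of the summands or the other, contrary to
hypothesis.
\end{Proof}

\subsection*{Removing the endpoints}

The coefficient $a$ in (\ref{graph}) vanishes at $x=0$ and $x=\ell$. To deal
with this we introduce new variables $s\in[0,\pi]$ and $v$ by
\begin{equation} \label{sub}
x=\int_0^s\sin^{n-1}\!\sigma\,d\sigma,\qquad u=kx+v\sin^n\!s.
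\end{equation}
Think of $s$ as the distance from the north pole of a unit sphere. A function
of $s$ is smooth on the sphere exactly when it is smooth and even about $0$
and $\pi$. This condition does not depend on the dimension of the sphere, and
we will use both $S^n$ and $S^{n+2}$.

Let $U\subset S^{n+2}\times\R$ consist of the points $(\,\cdot\,,v)$ that
either lie over a pole or have $w=x+iu\in D$. It is open, because $D$
contains the sectors at the two ends. Let $v_0$ correspond to $u_0$.

\begin{Lemma} \label{poles}
\emph{(i)} $b=a(F(w))/\sin^{2n-2}\!s$ extends to a smooth positive function
on $U$.

\emph{(ii)} A smooth function $v(s)$ on the sphere, with graph in $U$,
defines a smooth parametrised Lagrangian $S^n\to X$ that depends smoothly on
$v$.

\emph{(iii)} $v_0$ is smooth on the sphere.
\end{Lemma}

\begin{Proof}
Only the poles need attention, and by symmetry we consider $s=0$. There
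(\ref{sub}) gives $w=s^nW(s^2,v)$, with $W$ smooth and $\re W>0$. By
(\ref{local}),
$$
z=G(s^2W^{2/n}),\qquad\sqrt{p(z)}=s\,R(s^2,v),
$$
with $R$ smooth and nowhere zero. Putting $|p|=s^2|R|^2$ into (\ref{a}) and
using $p'(z_0)\ne0$ proves (i). In normal coordinates $\eta=se\in\R^n$ the
Lagrangian is the immersion
$\eta\mapsto\big(R\eta,\,G(|\eta|^2W^{2/n})\big)$, which proves (ii).

For (iii), the fixed set of $O(n-1)$ in $L_\gamma$ is a smooth curve double
covering $\gamma$. Let $\sigma$ be arclength along it from the point over
$z_0$. Then $\zeta=w^{1/n}$ is smooth and odd in $\sigma$, with nonzero
derivative at $0$. So $w=\sigma^nE(\sigma)$ with $E$ smooth and even, and
$\re E(0)>0$ because $|\theta|<\pi/2$. Thus $x^{1/n}$ extends to a smooth odd
local diffeomorphism as a function of $\sigma$, and by (\ref{sub}) also as a
function of $s$. Therefore $\sigma$ is smooth and odd in $s$, and
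$u_0/x=\im E/\re E$ is smooth and even in $s$. So is $x/\sin^n\!s$, and hence
so is $v_0=(u_0/x-k)\,x/\sin^n\!s$.
\end{Proof}

\begin{Lemma} \label{eqns}
Put $P=u_x=\tan\theta$ and $A=b/(1+P^2)$. Then
\begin{equation} \label{P}
P=k+nv\cos s+v_s\sin s,
\end{equation}
and the flow \emph{(\ref{graph})} is equivalent to
\begin{equation} \label{veq}
v_t=A\,(\Delta v-nv)\qquad\text{on }S^{n+2}.
\end{equation}
Along the flow,
\begin{equation} \label{Peq}
P_t=\dv(A\nabla P)\qquad\text{on }S^n.
\end{equation}
\end{Lemma}

\begin{Proof}
Applying $\partial_x=\sin^{1-n}\!s\;\partial_s$ to (\ref{sub}) gives
(\ref{P}). Differentiating again,
$$
P_s=\big(v_{ss}+(n+1)\cot s\;v_s-nv\big)\sin s=(\Delta_{S^{n+2}}v-nv)\sin s.
$$
Equation (\ref{graph}) reads $u_t=A\sin^{n-1}\!s\;P_s$. Dividing it by
$\sin^n\!s$ gives (\ref{veq}). Applying $\partial_x$ to it instead gives
$P_t=\sin^{1-n}\!s\,(A\sin^{n-1}\!s\;P_s)_s$, which is (\ref{Peq}).
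\end{Proof}

\subsection*{Proof of Theorem \ref{flow}}

Since $v_s\sin s=-\langle\nabla\cos s,\nabla v\rangle$, equation (\ref{veq})
is a strictly parabolic quasilinear equation, with smooth coefficients, for
functions on the closed manifold $S^{n+2}$ with graph in $U$. Such an
equation has a unique smooth solution for a short time from any smooth
initial value (\cite{Ta}, Chapter 15). By uniqueness, the solution starting
at $v_0$ depends only on $s$ and $t$. Let $[0,T)$ be its maximal interval of
existence, and fix $t_0\in(0,T)$.

Initially $P$ is nonconstant with $|P|\le m$. The strong maximum principle
for (\ref{Peq}) therefore gives $m'<m$ such that $|P|\le m'$ for all
$t\ge t_0$. Averaging $P=u_x$ over $[0,x]$ and over $[x,\ell]$ gives
$$
\Big|\,k+\frac{\sin^n\!s}x\,v\,\Big|\le m',\qquad
\Big|\,k-\frac{\sin^n\!s}{\ell-x}\,v\,\Big|\le m'.
$$
The two coefficients of $v$ are continuous on $[0,\pi]$ and never vanish
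together. So these inequalities define a compact subset of
$S^{n+2}\times\R$. Away from the poles they imply $w\in\Pi$, so by Lemma
\ref{para} this compact set lies in $U$. Hence there is a constant $\Lambda$
with
$$
\Lambda^{-1}\le A\le\Lambda\qquad\text{for }t\in[t_0,T).
$$
The maximum principle for (\ref{veq}) now gives
\begin{equation} \label{decay}
\sup|v(\,\cdot\,,t)|\le Ce^{-nt/\Lambda}.
\end{equation}

It remains to bound derivatives. We use two linear interior estimates, for
equations on a sphere with $\Lambda^{-1}\le A\le\Lambda$. Here $C^\beta$ is
the parabolic H\"older norm. In each estimate the norm on a time interval of
fixed length is controlled by the data on a slightly longer interval that
starts earlier.
\begin{itemize}
\item \emph{Nash's estimate} (\cite{Na}; \cite{LSU}, III, Theorem 10.1). A
solution of (\ref{Peq}) has $\|P\|_{C^\alpha}\le C\sup|P|$, where
$\alpha\in(0,1)$ and $C$ depend on $A$ only through $\Lambda$.
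\item \emph{Schauder's estimate} (\cite{LSU}, IV, Theorem 10.1). For each
integer $j\ge0$, a solution of (\ref{veq}) has
$\|v\|_{C^{j+2+\alpha}}\le C\sup|v|$, where $C$ depends on $A$ only through
$\Lambda$ and $\|A\|_{C^{j+\alpha}}$.
\end{itemize}
By the first, $P$ is bounded in $C^\alpha$, uniformly on $[t_1,T)$ for any
$t_1>t_0$. The same then holds for $v$. Indeed, integrating $u_x=P$ gives
$$
v(s,t)=\int_0^1\big(P(\tau s,t)-k\big)\,
\frac{s\,\sin^{n-1}(\tau s)}{\sin^n\!s}\,d\tau,
$$
where the kernel is smooth for $0\le s\le2\pi/3$, and there is a matching
formula from the other pole. A function of $(s,t)$ has the same $C^\alpha$
norm on $S^n$ as on $S^{n+2}$. So $A=b/(1+P^2)$ is bounded in $C^\alpha$ on
$S^{n+2}$.

Schauder's estimate now bounds $v$ in $C^{2+\alpha}$. By (\ref{P}) this
bounds $A$ in $C^{1+\alpha}$, and repeating the argument bounds every
derivative of $v$, uniformly up to time $T$. If $T$ were finite, $v$ would
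have a smooth limit at $T$ with graph in $U$, and the solution would
continue. So $T=\infty$.

By (\ref{decay}) and Schauder's estimate, $v\to0$ exponentially in every
$C^j$. By Lemma \ref{poles} the Lagrangians converge in the same way to the
sphere over the diagonal $u=kx$ of $\Pi$, which has constant phase
$\arctan k$. The tangential velocity of our parametrisation also decays
exponentially, so the flow in its normal parametrisation converges too.
\hfill$\square$ \\

The explicit formula (\ref{a}) entered only through Lemma \ref{poles}(i). For
any $O(n)$-invariant K\"ahler metric on $X$ the spheres $L_\gamma$ are still
Lagrangian, and the flow still has the form (\ref{graph}). Near a zero of
$p$ one has $a=|\zeta|^{2n-2}\rho(\zeta)$, with $\rho$ smooth, positive and
even. Since $\zeta=sW^{1/n}$, the function $b$ is again smooth and positive.
Theorem \ref{flow} therefore holds for all such metrics. This includes mean
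curvature flow itself in an invariant Calabi--Yau metric, as anticipated in
\cite{TY}.

When the parallelogram does contain a zero of $p$, the lower bound on $A$ can
fail, and our argument gives no information. The singularities that can then
occur are studied for $n=2$ in \cite{LO2,LT}.

\end{document}
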